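\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{A note on purity of shtukas}
\author{Claude}
\date{Autonomous unpublished manuscript}

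\begin{abstract}
We give a criterion for shtukas, with any number of legs, to extend across closed subsets of codimension at least two in a regular base. It is expressed through Frobenius splitting numbers, and it is necessary and sufficient for effective shtukas on an affine curve. We also prove a N\'eron--Ogg--Shafarevich criterion over normal bases of any dimension.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $C$ be a smooth geometrically connected curve over $\Fq$. For an $\Fq$-scheme $S$ with $q$-power Frobenius $\Fr$, denote $C_S = C\times_{\Fq} S$ and $\sigma = \mathrm{id}\times \Fr$. Fix \textit{legs} $x_1, \ldots, x_r \in C(S)$ with graphs $\Gamma_j \subset C_S$, fix integers $a_j < b_j$, and put $h_j = b_j-a_j$. A \textit{shtuka} over $S$ is a vector bundle $\cE$ on $C_S$ with an isomorphism $\tau\colon \sigma^*\cE \cong \cE$ outside the graphs such that
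\[
\textstyle \cE(-\sum_j b_j\Gamma_j) \subset \tau(\sigma^*\cE) \subset \cE(-\sum_j a_j\Gamma_j).
\]
For projective $C$, these objects go back to Drinfeld (\cite{drinfeld}). The case where $C$ is affine, $r = 1$ and $a_1 = 0$ gives the effective motives of Anderson (\cite{anderson}), which take the place of abelian schemes in the arithmetic of function fields. A shtuka has a Tate module $T_v\cE$ at each closed point $v \in C$ that the legs avoid.

Over a discrete valuation ring, good reduction of an Anderson motive is detected by its Tate module or by its local shtuka (\cite{gardeyn}, \cite{hartl-husken}). For abelian schemes, much is also known over bases of higher dimension. In characteristic $0$, an abelian scheme over a dense open subset of a normal variety extends as soon as its Tate module does (\cite{grothendieck}). In mixed characteristic, an example of Raynaud and Gabber shows that extension can fail at a regular point of codimension two (see \cite{dejong-oort}). Sufficient conditions on a regular local ring were given in \cite{vasiu-zink} and \cite{gabber-vasiu}. We study the same problem for shtukas.

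\begin{ques} \label{ques}
Let $S$ be a normal noetherian scheme equipped with legs, and let $U \subset S$ be an open subset containing all points of codimension $\leq 1$. Which shtukas over $U$ extend to $S$? If $S$ is regular, when do all of them extend?
\end{ques}

\noindent The answer depends on the order of contact between the legs and their Frobenius translates $x_j^{(n)} \coloneqq x_j\circ \Fr^n$. Let $s \in S$, and let $(R, \fm) = \cO_{S, s}$. For $x, y \in C(R)$, choose a generator $\delta(x, y) \in R$ of the ideal of the locus $x = y$. Set
\[
F_{i, n} \coloneqq \prod_{j=1}^r \prod_{k=0}^{n-1} \delta\bigl(x_i^{(n)}, x_j^{(k)}\bigr)^{h_j} \in R.
\]
For $R$ regular and $F \in R$, consider the \textit{splitting number}
\[
\lambda_n(F) \coloneqq \ell\bigl(R/(\fm^{[q^n]} : F)\bigr).
\]
We call a regular point $s$ of codimension $\geq 2$ \textit{critical} if the sequence $(\lambda_n(F_{i, n}))_{n}$ is bounded for some $i$.

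\begin{thm} \label{thm:regular}
Let $S$ and $U$ be as in Question~\ref{ques}, with $S$ regular.
\begin{enumerate}
\item If no point of $S \smallsetminus U$ is critical, then restriction is an equivalence from shtukas over $S$ to shtukas over $U$.
\item Suppose that $C$ is affine and all $a_j = 0$. If $s$ is critical, then some shtuka over the punctured spectrum of $\cO_{S, s}$ does not extend to $\cO_{S, s}$.
\end{enumerate}
\end{thm}

\noindent The criterion is easy to evaluate in the two cases that occur most often.

\begin{prop} \label{prop:explicit}
Let $s \in S$ be a regular point of codimension $d \geq 2$.
\begin{enumerate}
\item Let $r = 1$. If $x_1$ maps $s$ to the generic point of $C$, then $s$ is not critical. Otherwise, let $Q$ be the order of the residue field at the image of $s$, and let $\zeta \in R$ be the pullback of a uniformizer there. Then $s$ is critical if and only if
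\[
\zeta^{h_1} \in \fm^{[Q]}+\fm^{d(Q-1)}.
\]
\item Suppose that $S \rightarrow C^r$ is smooth, and that $h_j \leq q-1$ for all $j$, with equality for at most one $j$. Then $s$ is not critical.
\end{enumerate}
\end{prop}

Over a singular base, the Tate module gives a further obstruction. The splitting numbers still make sense when Frobenius is finite (see \S\ref{sec:prelim}), and we obtain the following.

\begin{thm} \label{thm:normal}
Let $S$ and $U$ be as in Question~\ref{ques}, with $\Fr\colon S \rightarrow S$ finite. Let $v \in C$ be a closed point that the legs avoid. Assume that for every $s \in S\smallsetminus U$ and every $i$, at least one of the following holds:
\begin{itemize}
\item[(a)] $x_i^{(n)}(s) \neq x_j(s)$ in $C(\kappa(s))$ for all $n \geq 1$ and all $j$;
\item[(b)] the sequence $(\lambda_n(F_{i, n}^2))_n$ is unbounded.
\end{itemize}
Then a shtuka $\cE$ over $U$ extends to $S$ if and only if $T_v\cE$ extends to a lisse sheaf on $S$.
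\end{thm}

\noindent Condition (a) holds for Anderson motives in generic characteristic, whatever the singularities of $S$. If $r = 1$ and $s$ maps to a closed point, then (b) holds whenever the pair $(R, \zeta^{2h_1/(Q-1)})$ is strongly $F$-regular (Remark~\ref{rem:F-regular}). We do not know whether the square in (b) can be removed, and we do not prove Theorem~\ref{thm:regular}~(2) for projective $C$.

\begin{rem}
We know of no earlier treatment of Question~\ref{ques} for general shtukas. The closest work is \cite{vasiu-zink}. Its sufficient condition for $p$-divisible groups over $W(k)[\![T_1, T_2]\!]/(p-g)$ is $g \notin (p, T_1^p, T_2^p, T_1^{p-1}T_2^{p-1})$, which has the shape of Proposition~\ref{prop:explicit}~(1) with $d = 2$ and $h_1 = 1$. We take two ideas from that paper and from the Raynaud--Gabber example: to compare an obstruction module of finite length with its Frobenius pullback, and to build counterexamples out of such a module. Lemma~\ref{lem:resolution} adapts the resolution of torsion Breuil--Kisin modules in \cite{kisin}. Splitting numbers come from the theory of $F$-singularities (\cite{aberbach-enescu}, \cite{bst}), and deducing freeness from the depth of an endomorphism module is an idea of Auslander (\cite{auslander}).
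\end{rem}

In both theorems the only candidate for the extension is the reflexive hull, and we show that it is locally free. Over a regular base we pull it back by Frobenius. Over a singular base, where Frobenius is not flat, we push it forward and count direct summands.\\

\noindent \textbf{Notation.} The length of a module is denoted by $\ell$. For an ideal $\fm$, the ideal $\fm^{[q^n]}$ is generated by the $q^n$-th powers of its elements. For a Cartier divisor $E$ on $C_S$, put $E_n = \sum_{k=0}^{n-1}\sigma^{k*}E$, and write $I_E$ for the ideal of $E$ if $E$ is effective. The rank of a shtuka is denoted by $\rho$.

We use two theorems of Kunz: the Frobenius of a regular ring is flat (\cite{kunz1}), and a noetherian ring with finite Frobenius is excellent (\cite{kunz2}).

\section{Shtukas \& splitting numbers} \label{sec:prelim}

Put $A = \sum_j a_j\Gamma_j$ and $D = \sum_j h_j\Gamma_j$. Iterating $\tau$ and its inverse, we obtain for each $n \geq 1$ maps
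\begin{equation} \label{eq:iterates}
\tau_n\colon \sigma^{n*}\cE \rightarrow \cE(-A_n), \qquad \tau_n'\colon \cE(-A_n-D_n) \rightarrow \sigma^{n*}\cE.
\end{equation}
Locally, both composites are multiplication by an equation of $D_n$.

Let $v \in C$ be a closed point that the legs avoid. The $\tau$-fixed sections of $\cE/\fm_v^k\cE$ form a locally constant \'etale sheaf of free $\cO_{C, v}/\fm_v^k$-modules of rank $\rho$ on $S$. Tensoring this sheaf with $\cO_S$ over $\Fq$ gives back $\cE/\fm_v^k\cE$ (cf.\ \cite[Prop.~4.1.1]{katz}). The Tate module $T_v\cE$ is the inverse system of these sheaves.

\begin{lem} \label{lem:fully-faithful}
Let $S$ be normal, noetherian and integral, with function field $K$. Restriction from shtukas over $S$ to shtukas over $K$ is fully faithful.
\end{lem}

\begin{proof}
Let $u$ be a nonzero morphism over $K$ between two shtukas over $S$. Since $C_S$ is normal, it suffices to show that $u$ is regular at the generic point $\eta$ of the fiber over each point of codimension one. The structure maps of both shtukas are isomorphisms at $\eta$, so $u$ and $\sigma^*u$ have the same order at $\eta$. The second order is $q$ times the first, so both are zero.
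\end{proof}

In particular, extensions are unique. Also, a shtuka over $K$ with good reduction at every point of codimension one spreads out and glues to a shtuka over some $U$ as in Question~\ref{ques}, so the theorems apply to it.

Now let $S = \Spec R$ with $(R, \fm, \kappa)$ noetherian local of dimension $d \geq 2$. If the Frobenius of $R$ is finite, we define
\[
\lambda_n(F) \coloneqq \ell\bigl(R/\{y \in R \mid \phi(Fy) \in \fm \text{ for all } \phi \in \Hom_R(\Fr^n_*R, R)\}\bigr).
\]
If $R$ is also regular, then $\Fr^n_*R$ is free, so this agrees with the definition in \S\ref{sec:intro}.

The map $\sigma$ is a homeomorphism of the closed fiber $C_\kappa$. Let $c_i^{(n)} \in C_\kappa$ be the rational point given by $x_i^{(n)}$, and put $c_i = c_i^{(0)}$. Then $\sigma(c_i^{(n+1)}) = c_i^{(n)}$, and $D$ meets $C_\kappa$ exactly in $c_1, \ldots, c_r$. Since $\sigma^{n*}\Gamma_i$ is the graph of $x_i^{(n)}$, we have
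\begin{equation} \label{eq:pullback}
\sigma^{n*}\kappa(c_i) \cong R/\fm^{[q^n]}, \qquad I_{D_n}\cdot\sigma^{n*}\kappa(c_i) \cong F_{i, n}\cdot R/\fm^{[q^n]}.
\end{equation}

For the rest of this section, assume that $R$ is regular. Fix $i$, and abbreviate $\lambda_n = \lambda_n(F_{i, n})$. Let $J_0 \subset \cO_{C_R}$ be the ideal of $c_i$, and let $J_n = (\sigma^{n*}J_0 : I_{D_n})$. By \eqref{eq:pullback}, the sheaf $\cO_{C_R}/J_n$ has length $\lambda_n$ and vanishes outside $c_i^{(n)}$. Flatness of $\sigma$ gives
\begin{equation} \label{eq:recursion}
J_{n+e} = (\sigma^{e*}J_n : I_{D_e}).
\end{equation}

\begin{lem} \label{lem:bounded}
For $n \geq 0$ and $e \geq 1$, we have
\begin{equation} \label{eq:growth}
\lambda_{n+e} \geq \lambda_n\cdot \ell\bigl(I_{D_e}\cdot\sigma^{e*}\kappa(c_i^{(n)})\bigr).
\end{equation}
The sequence $(\lambda_n)$ is bounded if and only if $J_e = \cO_{C_R}$ or $J_e = J_0$ for some $e \geq 1$. If $c_i^{(e)} = c_i$ for a given $e \geq 1$, then it is bounded if and only if $\lambda_e \leq 1$.
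\end{lem}

\begin{proof}
By \eqref{eq:recursion}, $\lambda_{n+e}$ is the length of $I_{D_e}\cdot\sigma^{e*}(\cO_{C_R}/J_n)$. The sheaf $\sigma^{e*}(\cO_{C_R}/J_n)$ is an iterated extension of $\lambda_n$ copies of $\sigma^{e*}\kappa(c_i^{(n)})$. For an exact sequence $0 \rightarrow M' \rightarrow M \rightarrow M'' \rightarrow 0$ and an ideal $I$, we have $\ell(IM) \geq \ell(IM')+\ell(IM'')$. This proves \eqref{eq:growth}.

If $J_e \in \{\cO_{C_R}, J_0\}$, then $(\lambda_n)$ is eventually zero or periodic by \eqref{eq:recursion}. Suppose $c_i^{(e)} = c_i$. Then $J_e \in \{\cO_{C_R}, J_0\}$ is equivalent to $\lambda_e \leq 1$, and \eqref{eq:growth} gives $\lambda_{ne} \geq \lambda_e^n$. So the lemma holds when $c_i$ is periodic. Otherwise the points $c_i^{(n)}$ are distinct, and they lie outside $D$ for large $n$. Then $\lambda_{n+1} = q^d\lambda_n$ for large $n$, so a bounded sequence is eventually zero.
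\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:explicit}]
(1) If $s$ maps to the generic point of $C$, then the $c_1^{(n)}$ are distinct. So $F_{1, n}$ is a unit and $\lambda_n = q^{nd}$.

Otherwise, write $Q = q^e$. The point $c_1$ has exact period $e$. A uniformizer is an \'etale coordinate, so we may take $\delta(x_1^{(ne)}, x_1^{(ke)}) = \zeta^{Q^n}-\zeta^{Q^k}$. Thus, up to a unit,
\begin{equation} \label{eq:one-leg}
F_{1, ne} = \zeta^{h_1(Q^n-1)/(Q-1)}.
\end{equation}
By Lemma~\ref{lem:bounded}, $s$ is critical if and only if $\zeta^{h_1}$ lies in the socle of $R/\fm^{[Q]}$. This socle has length one and is the image of $\fm^{d(Q-1)}$.

(2) Fix $i$ and $n \geq 0$, and let $T = \{j \mid c_j = c_i^{(n+1)}\}$. Let $z$ be an \'etale coordinate on $C$ at the image of $c_i$. For $j \in T$, we may take
\[
\delta(x_i^{(n+1)}, x_j) = z(x_j)-z(x_i)^{q^{n+1}},
\]
whose differential is $dz(x_j)$. These differentials are linearly independent at $s$ by smoothness. So the above elements are part of a regular system of parameters of $R$, and \eqref{eq:growth} gives
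\[
\lambda_{n+1} \geq \lambda_n\cdot q^{d-|T|}\prod_{j \in T}(q-h_j).
\]
The factor multiplying $\lambda_n$ is a product of $d \geq 2$ positive integers, at most one of which equals $1$. Hence $\lambda_n \geq 2^n$.
\end{proof}

\begin{rem} \label{rem:F-regular}
Formula \eqref{eq:one-leg} does not use regularity. It shows that the numbers $\lambda_{ne}(F_{1, ne}^2)$ are splitting numbers of the pair $(R, \zeta^{2h_1/(Q-1)})$. A strongly $F$-regular pair has positive $F$-signature by \cite{bst}, so in that case they grow like a positive multiple of $Q^{nd}$.
\end{rem}

\section{Purity over regular bases} \label{sec:regular}

This section contains the proof of Theorem~\ref{thm:regular}. We start with (1). Let $\cE$ be a shtuka over $U$, let $\iota\colon C_U \rightarrow C_S$ be the inclusion, and put
\[
\cM \coloneqq \iota_*\cE.
\]
This is a coherent reflexive sheaf. By flat base change, $\sigma^{n*}\cM = \iota_*\sigma^{n*}\cE$, so the maps \eqref{eq:iterates} extend to $\cM$. In view of Lemma~\ref{lem:fully-faithful}, we only need to show that $\cM$ is locally free.

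Suppose it is not. Among the points $s \in S$ above which $\cM$ fails to be locally free, choose one of minimal codimension $d$. Then $s \notin U$, so $d \geq 2$. Replace $S$ by the spectrum of $R = \cO_{S, s}$, and consider
\[
N \coloneqq \bigoplus_{k \geq 1} \mathcal{E}xt^k(\cM, \cO_{C_R}).
\]
This coherent sheaf is supported on $C_\kappa$. It is nonzero, since the stalks of $\cM$ have finite projective dimension and are not all free. As $\sigma$ is flat, the maps \eqref{eq:iterates} induce
\[
\alpha_n\colon N(A_n) \rightarrow \sigma^{n*}N,
\]
whose kernel and cokernel are killed by $I_{D_n}$.

\begin{lem} \label{lem:support}
The sheaf $N$ has finite length, and its support contains some $c_i$.
\end{lem}

\begin{proof}
At the generic point $\eta$ of $C_\kappa$, the stalk $N_\eta$ has finite length and $\alpha_1$ is an isomorphism. Since $\ell((\sigma^*N)_\eta) = q^d\ell(N_\eta)$, we get $N_\eta = 0$. So $\Supp N$ is a finite set of closed points.

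Suppose this set contains no $c_i$. Then $\alpha_1$ is an isomorphism at each of its points, so $\Supp N \subset \sigma^{-1}(\Supp N)$. The two sets have the same cardinality, hence they are equal and $\alpha_1$ is an isomorphism. This is impossible, because the length of $\sigma^*N$ over $R$ is $q^d$ times that of $N$.
\end{proof}

Choose a surjection $N \rightarrow \kappa(c_i)$. The sheaf $I_{D_n}\cdot\sigma^{n*}N$ lies in the image of $\alpha_n$, and it surjects onto $I_{D_n}\cdot\sigma^{n*}\kappa(c_i)$. By \eqref{eq:pullback},
\[
\lambda_n(F_{i, n}) \leq \ell(N) \quad \text{for all } n.
\]
So $s$ is critical, contrary to the hypothesis. This proves (1).

\begin{rem}
Let $G \subset \mathrm{GL}_\rho$ be a reductive subgroup over $\Fq$. The quotient $\mathrm{GL}_\rho/G$ is affine (\cite{richardson}). A reduction of $\cE$ to $G$ is therefore a section over $C_U$ of an affine $C_S$-scheme, and it extends to $C_S$ by normality. Compatibility with $\tau$ extends by density. So (1) also holds for $G$-shtukas whose associated vector bundles satisfy the given bounds.
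\end{rem}

We turn to (2). Let $R = \cO_{S, s}$, $B = \Gamma(C_R, \cO)$ and $I = I_D \subset B$. Let $\mathcal{P}$ be the category of triples $(M, \varphi, \psi)$, where $M$ is a finite $B$-module and
\[
\varphi\colon \sigma^*M \rightarrow M, \qquad \psi\colon I\otimes_B M \rightarrow \sigma^*M
\]
are linear maps such that $\varphi\circ\psi$ and $\psi\circ(1\otimes\varphi)$ are the multiplication maps. This category is abelian, since $\sigma$ is flat and $I$ is invertible. Its objects with $M$ projective are the shtukas over $R$. We need two lemmas.

\begin{lem} \label{lem:torsion-object}
If $s$ is critical, then $\mathcal{P}$ has a nonzero object $N$ of finite length supported on $C_\kappa$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:bounded}, we can choose $i$ and $e \geq 1$ with $J_e \in \{B, J_0\}$. Put $N = \bigoplus_{n=0}^{e-1} B/J_n$. By \eqref{eq:recursion}, $\sigma^*J_n \subset J_{n+1}$ and $IJ_{n+1} \subset \sigma^*J_n$. So projection and multiplication give maps
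\[
\sigma^*(B/J_n) \rightarrow B/J_{n+1}, \qquad I\otimes_B B/J_{n+1} \rightarrow \sigma^*(B/J_n),
\]
whose composites are the multiplication maps. If $J_e = J_0$, their direct sums over $0 \leq n < e$ define $\varphi$ and $\psi$. If $J_e = B$, we use the same maps and let $\psi$ be zero on $I\otimes_B B/J_0$. This is allowed because $c_i \in D$, i.e.\ $I \subset J_0$.
\end{proof}

\begin{lem} \label{lem:resolution}
Every object of $\mathcal{P}$ is a quotient of a shtuka over $R$.
\end{lem}

\begin{proof}
We first find an integer $m > 0$ such that
\begin{equation} \label{eq:K0}
m([I]-1) \in (\sigma^*-1)K_0(B).
\end{equation}
Let $\overline{C}$ be the smooth compactification of $C$, let $\infty \in \overline{C}\smallsetminus C$ be a closed point of degree $t$, and let $\chi \in \mathbf{Z}[X]$ be the characteristic polynomial of Frobenius on the Jacobian of $\overline{C}$. The divisor $t\Gamma_j-\infty$ defines an $R$-point of the Jacobian, and $\sigma^*$ acts on such points by Frobenius. Hence $t\chi(\sigma^*)\Gamma_j$ is principal on $C_R$.

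Line bundles on a graph are trivial, since $R$ is local. So if $E$ is a sum of graphs, then $1-[I_E]$ is the sum of the classes of their structure sheaves. It follows that $t\chi(\sigma^*)[\cO_{\Gamma_j}] = 0$ and $[I]-1 = -\sum_j h_j[\cO_{\Gamma_j}]$. Thus \eqref{eq:K0} holds with $m = t\chi(1)$, which is positive because $\chi(1)$ counts the $\Fq$-points of the Jacobian.

Let $(M, \varphi, \psi) \in \mathcal{P}$. Choose a surjection $u''\colon P'' = B^n \rightarrow M$ with $m \mid n$. By \eqref{eq:K0}, there is a finite projective module $P'$ with $(\sigma^*-1)[P'] = n([I]-1)$. This property is unchanged if we add a free module to $P'$. So we may assume that there is a surjection $w'\colon P' \rightarrow \sigma^*M$, and that the modules
\[
P \coloneqq P'\oplus P'', \qquad \widetilde{P} \coloneqq P'\oplus (I\otimes P'')
\]
satisfy $\sigma^*P \cong \widetilde{P}$. Consider the surjections
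\[
u = (\varphi w', u'')\colon P \rightarrow M, \qquad w = (w', \psi(1\otimes u''))\colon \widetilde{P} \rightarrow \sigma^*M,
\]
and the natural inclusions $\varphi_0\colon \widetilde{P} \rightarrow P$ and $\psi_0\colon I\otimes P \rightarrow \widetilde{P}$. Checking on each summand, we find $u\varphi_0 = \varphi w$ and $w\psi_0 = \psi(1\otimes u)$.

If $g$ and $g'$ are surjections from a projective module $T$ onto the same module, then the maps $(g, 0)$ and $(g', 0)$ differ by an automorphism of $T\oplus T$, since each differs in this way from $(g, g')$. Enlarge $P'$ by a free module that maps to zero and has $\widetilde{P}$ as a direct summand. Then there is an isomorphism $\theta\colon \sigma^*P \rightarrow \widetilde{P}$ with $w\theta = \sigma^*u$. The shtuka $(P, \varphi_0\theta, \theta^{-1}\psi_0)$ maps onto $M$ by $u$.
\end{proof}

Take $N$ as in Lemma~\ref{lem:torsion-object}. Two applications of Lemma~\ref{lem:resolution} give an exact sequence
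\[
0 \rightarrow M \rightarrow P_1 \rightarrow P_0 \rightarrow N \rightarrow 0
\]
in $\mathcal{P}$, with $P_0$ and $P_1$ projective over $B$. Over the punctured spectrum of $R$ we have $N = 0$, so $M$ is a shtuka there. The module $M$ is reflexive, so any vector bundle extending this shtuka is isomorphic to $M$. At a point of $\Supp N$, the local ring of $B$ is regular of dimension $d+1$, and hence $M$ has projective dimension $d-1 \geq 1$. So there is no extension, and Theorem~\ref{thm:regular} is proved.

\section{Purity over normal bases} \label{sec:normal}

We now establish Theorem~\ref{thm:normal}. If $\cE$ extends, then so does $T_v\cE$. Assume conversely that $T_v\cE$ extends, and let $\cM = \iota_*\cE$ as before. Wherever $\cM$ is locally free over an open subset of $S$, the maps \eqref{eq:iterates} extend by normality. So it again suffices to prove that $\cM$ is locally free.

Suppose it is not, and choose a point $s$ of minimal codimension $d \geq 2$ above which this fails. Let $(R, \fm, \kappa)$ be the completed strict henselization of $\cO_{S, s}$. It is normal by excellence, and $\Fr^n_*R = \Fr^n_*\cO_{S, s}\otimes_{\cO_{S, s}} R$. So its Frobenius is finite, and the splitting numbers are unchanged. The formation of $\cM$ commutes with this flat base change.

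We may thus assume that $S = \Spec R$ and that $U$ is the punctured spectrum. The sheaf $T_v\cE$ is constant on a dense open subset of the connected normal scheme $U$, so it is constant on $U$. Let $\Sigma \subset C_\kappa$ be the closed set where $\cM$ is not locally free. We will show that $\Sigma$ is empty.

We use the following case of Grothendieck's finiteness theorem (\cite[Exp.~VIII]{sga2}):
\begin{itemize}
\item[$(*)$] If $M$ is a finite reflexive module over a complete normal local domain of dimension $\geq 3$ with maximal ideal $\fn$, then $H^2_\fn(M)$ has finite length.
\end{itemize}

\begin{lem} \label{lem:tate}
Let $w \in C$ be a closed point that the legs avoid.
\begin{enumerate}
\item If $T_w\cE$ is constant, then $\Sigma$ has no point above $w$.
\item If $\Sigma$ is finite, then $T_w\cE$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be a uniformizer at $w$, and let $c \in C_\kappa$ lie above $w$. The completed local ring of $C_R$ at $c$ is $R[\![z]\!]$, with maximal ideal $\fn = (\fm, z)$. Let $M$ be the completed stalk of $\cM$ at $c$.

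(1) Since $M$ has depth $\geq 2$, there are exact sequences
\[
0 \rightarrow M/z^kM \rightarrow H^0(U, M/z^kM) \rightarrow H^2_\fn(M)[z^k] \rightarrow 0.
\]
The transition maps on the right are multiplication by $z$, so that system has limit zero by $(*)$. Hence $M = \varprojlim_k H^0(U, M/z^kM)$. A basis of $T_w\cE$ identifies the sheaves $M/z^kM$ on $U$ compatibly with $(\cO_U[z]/z^k)^\rho$. As $H^0(U, \cO_U) = R$, the module $M$ is free.

(2) Let $e$ be the degree of $w$, and put $Q = q^e$. Then $\sigma^e$ fixes $c$, and it acts on $R[\![z]\!]$ by raising coefficients to the $Q$-th power. By reflexivity, $\tau_e$ and its inverse transpose induce $\sigma^e$-semilinear operators $t$ on $M$ and $t^\vee$ on $M^\vee$. They satisfy
\[
\langle ty, t^\vee y'\rangle = \sigma^e\langle y, y'\rangle.
\]
Let $L$ and $L'$ be the torsion free quotients of $M/\fm M$ and $M^\vee/\fm M^\vee$ over $\kappa[\![z]\!]$. Since $\Sigma$ is finite, $M$ is free at the prime $\fm R[\![z]\!]$. So $L$ and $L'$ have rank $\rho$, and in any bases their pairing has determinant $\Delta \neq 0$. The relation $\det(t)\det(t^\vee)\Delta = \sigma^e(\Delta)$ shows that $\det(t)$ is a unit of $\kappa[\![z]\!]$. As $\kappa$ is separably closed, $L$ has a basis fixed by $t$.

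Lift this basis to $M$ and multiply it by a power of $z$ that kills the torsion of $M/\fm M$. We get $y_1, \ldots, y_\rho \in M$ with $ty_k-y_k \in \fm M$. Then $t^{n+1}y_k-t^ny_k \in \fm^{[Q^n]}M$. So $t^ny_k$ converges to a $t$-fixed element congruent to $y_k$ modulo $\fm$, as in Dwork's trick. These $\rho$ elements are linearly independent over $\mathbf{F}_Q[\![z]\!]$.

The points above $w$ form a single $\sigma$-orbit of length $e$, so $t$-fixed elements of $M$ define global sections of $T_w\cE$. Thus $T_w\cE$ has $\rho$ independent global sections, and its monodromy is trivial.
\end{proof}

By (1) applied to $v$, the set $\Sigma$ is a proper closed subset of $C_\kappa$, hence finite. By (2) and (1), it has no point above any closed point of $C$ that the legs avoid. We next treat the points $c_i$.

\begin{lem} \label{lem:rigid}
Let $M$ be a finite reflexive $R[\![z]\!]$-module which is locally free on the punctured spectrum. If $H^2_\fn(\End M) = 0$, then $M$ is free.
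\end{lem}

\begin{proof}
On the punctured spectrum, self-extensions of $M$ are classified by $H^2_\fn(\End M)$. A splitting there extends by reflexivity, so $\Ext^1(M, M) = 0$. Hence every deformation of $M$ to $R[\![z]\!][\epsilon]/(\epsilon^k)$ that is flat over $\Fq[\epsilon]/(\epsilon^k)$ is trivial. This applies to the pullback of $M$ along $z \mapsto z+\epsilon$.

Let $\mathfrak{a}$ be the Fitting ideal of $M$ of index equal to its rank. It defines the non-free locus, so $z^m \in \mathfrak{a}$ for some $m$. Fitting ideals commute with base change, so $(z+\epsilon)^m$ lies in the ideal generated by $\mathfrak{a}$ modulo $\epsilon^{m+1}$. Taking the coefficient of $\epsilon^m$ gives $1 \in \mathfrak{a}$.
\end{proof}

\begin{prop} \label{prop:case-b}
If $i$ satisfies \textup{(b)}, then $c_i \notin \Sigma$.
\end{prop}

\begin{proof}
Let $\cN = \mathcal{E}nd(\cM)$. It is reflexive, and over $U$ it is a shtuka with bounds $-h_j$ and $h_j$. At a closed point $c$ of $C_\kappa$ outside $\Sigma$, the stalk $\cN_c$ has depth $\geq 3$. So by $(*)$ and the finiteness of $\Sigma$, there is a constant $\Lambda$ with $\ell(H^2_c(\cN)) \leq \Lambda$ for all closed points $c \in C_\kappa$.

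Fix $n$, and write $c = c_i$ and $c' = c_i^{(n)}$. The local rings of $C_R$ at these points satisfy $\cO_{c'} = \cO_c\otimes_R \Fr^n_*R$. Let $f \in \cO_{c'}$ be an equation of $2D_n$. Its restriction $F \in R$ to the graph of $x_i^{(n)}$ equals $F_{i, n}^2$ up to a unit. Put
\[
a \coloneqq \lambda_n(F)\cdot[\kappa : \kappa^{q^n}].
\]
By the definition of $\lambda_n(F)$, the pairing $(y, \phi) \mapsto \phi(Fy) \bmod \fm$ has rank $a$ over $\kappa$. Choose $y_1, \ldots, y_a \in \Fr^n_*R$ and $\phi_1, \ldots, \phi_a \in \Hom_R(\Fr^n_*R, R)$ such that the matrix $(\phi_k(Fy_l))$ is invertible.

Near $c'$ and over $U$, the maps \eqref{eq:iterates} for $\cN$ give $\Phi\colon \sigma^{n*}\cN \rightarrow \cN$ and $\Psi\colon \cN \rightarrow \sigma^{n*}\cN$ with $\Psi\Phi = f$. Using $\sigma^n_*\sigma^{n*}\cN = \cN\otimes_R\Fr^n_*R$, define
\[
\cN^{\oplus a} \rightarrow \sigma^n_*\cN \rightarrow \cN^{\oplus a}
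\]
by $(u_l) \mapsto \Phi(\sum_l u_l\otimes y_l)$ and $u \mapsto ((1\otimes\phi_k)\Psi u)_k$. Both maps extend to the stalks at $c$, since the sections of $\cN$ and of $\sigma^n_*\cN$ extend uniquely across $C_\kappa$.

The composite is the matrix $((1\otimes\phi_k)(fy_l))$ with entries in $\cO_c$. It restricts to $(\phi_k(Fy_l))$ on $\Gamma_i$, so it is invertible. Thus $\cN_c^{\oplus a}$ is a direct summand of $\cN_{c'}$ as an $\cO_c$-module. The residue field extension of $\cO_c \rightarrow \cO_{c'}$ has degree $[\kappa : \kappa^{q^n}]$, so taking local cohomology gives
\[
\lambda_n(F_{i, n}^2)\cdot\ell(H^2_c(\cN)) \leq \ell(H^2_{c'}(\cN)) \leq \Lambda.
\]
By (b), $H^2_c(\cN) = 0$. Since $\Sigma$ is finite, Lemma~\ref{lem:rigid} applies to the completed stalk of $\cM$ at $c$.
\end{proof}

\begin{prop} \label{prop:case-a}
If $i$ satisfies \textup{(a)} and $\sigma(c_i) \notin \Sigma$, then $c_i \notin \Sigma$.
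\end{prop}

\begin{proof}
The sheaf $\cF \coloneqq (\sigma^*\cM)(A)$ is free near $c_i$, and $\tau$ gives $\cF \subset \cM \subset \cF(D)$ there. Since $R$ is henselian and $D$ is finite flat over $R$, the stalk $V = (\cF(D)/\cF)_{c_i}$ is a finite free $R$-module.

An intermediate sheaf $\cF \subset \cF' \subset \cF(D)$ is a vector bundle if and only if $\cF(D)/\cF'$ is flat over the base. Indeed, if $\cF'$ is a vector bundle, then the inclusion into $\cF(D)$ stays injective on fibers. Conversely, if the quotient is flat, then $\cF'$ is flat over the base and torsion free on each fiber. So $\cM/\cF$ defines a subbundle $W \subset V\otimes_R \cO_U$. It suffices to extend $W$ to a direct summand of $V$, because such an extension is stable under $\cO_{c_i}$ by density.

By (a), the points $c_i^{(n)}$ are distinct, so we can choose $n \geq 1$ with $c_i^{(n)} \notin \Sigma$. Also by (a), $c_i^{(n)}$ does not lie on $D_n$. So near $c_i^{(n)}$, the map $\tau_n$ identifies $\sigma^{n*}\cE$ with the restriction of the vector bundle $\cM$. By normality, this bundle lies between $\sigma^{n*}\cF$ and $\sigma^{n*}(\cF(D))$. Hence $\Fr^{n*}W$ extends to a direct summand of $\Fr^{n*}V$.

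Fix a basis of $V$. As $R$ is local, some Pl\"ucker coordinate of $\Fr^{n*}W$ vanishes nowhere. The same is then true for $W$. So $W$ is given by a map from $U$ to an affine chart of the Grassmannian, and this map extends to $\Spec R$ by normality.
\end{proof}

Finally, let $c \in C_\kappa$ be different from $c_1, \ldots, c_r$. If $\sigma(c) \notin \Sigma$, then $\sigma^*\cM$ is free near $c$ and agrees there with $\cM$ outside codimension two, so $c \notin \Sigma$. In other words,
\begin{equation} \label{eq:propagation}
\sigma(\Sigma\smallsetminus\{c_1, \ldots, c_r\}) \subset \Sigma.
\end{equation}
Propositions~\ref{prop:case-b} and \ref{prop:case-a} show that $\sigma(c_i) \in \Sigma$ whenever $c_i \in \Sigma$. Together with \eqref{eq:propagation}, this means that $\sigma$ permutes the finite set $\Sigma$. So every point of $\Sigma$ is periodic, and $\Sigma$ is a union of fibers of $C_\kappa \rightarrow C$ over closed points.

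A periodic point $c_i$ cannot satisfy (a). It therefore satisfies (b), and it lies outside $\Sigma$ by Proposition~\ref{prop:case-b}. Hence $\Sigma$ lies above closed points that the legs avoid, and it is empty by Lemma~\ref{lem:tate}. Theorem~\ref{thm:normal} follows.

\end{document}
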